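\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gen}{\mathrm{gen}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Linear stability and higher rank Clifford indices]{Linear Stability and higher rank Clifford Indices of Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bajravani and Ortega proved that bundles computing the rank two Clifford index of a curve are linearly semistable. They conjectured that this holds in every rank $n$, and that linear (semi)stability of such a bundle $E$ is equivalent to (semi)stability of its Lazarsfeld--Mukai bundle $M_E$. We show that this conjecture is true for $n=2$ and false for every $n\geq 3$. If $\Cliff_n(C)\leq \Cliff_r(C)$ for all $r<n$, we prove that $M_E$ is semistable, and that it is stable exactly when $E$ is. For each $n\geq 3$ we construct curves on which only one of these inequalities fails, every bundle computing $\Cliff_n(C)$ is globally generated, and none is linearly semistable. We also prove the equivalence between the two stability notions for $n=3$ on every curve.
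\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve, and let $E$ be a non-trivial vector bundle on $C$ generated by a subspace $V\subseteq H^0(E)$. The linear slope of the coherent system $(E,V)$ is
$$\lambda(E,V):=\frac{\deg E}{\dim V-\rk E}.$$
One calls $(E,V)$ linearly semistable (respectively, linearly stable) if every proper generated subsystem $(F,W)$ of positive degree satisfies
$$\lambda(F,W)\geq\lambda(E,V)\qquad(\text{respectively, }>).$$
In rank one this notion is due to Mumford \cite{Mum}. The extension to higher rank is due to Castorena, Hitching and Luna \cite{CHL}. When $V=H^0(E)$ we drop $V$ from the notation.

The Lazarsfeld--Mukai bundle $M_{E,V}:=\ker(V\otimes\cO_C\to E)$ has slope $-\lambda(E,V)$. Its semistability implies linear semistability of $(E,V)$, and is in general strictly stronger \cite{MS,CHL,CH}. For general coherent systems on general curves it is the subject of Butler's conjecture; see \cite{FNO} for recent progress. On an arbitrary curve, Mistretta and Stoppino \cite{MS} showed that $M_L$ is semistable whenever the line bundle $L$ computes the Clifford index.

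Lange and Newstead \cite{LN1} defined Clifford indices $\Cliff_n(C)$ for semistable bundles of rank $n$, and the question of linear stability for the bundles computing them was raised in \cite{CHL}. Bajravani and Ortega \cite[Theorem 1.1]{BO} proved linear semistability for $n=2$ and proposed the following statement.

\begin{conjecture}[{\cite[Conjecture 2.11]{BO}}]\label{conj}
For $n\geq2$, every globally generated bundle $E$ computing $\Cliff_n(C)$ has these two properties:\\
(i) $E$ is linearly semistable;\\
(ii) linear (semi)stability of $E$ is equivalent to (semi)stability of $M_E$.
\end{conjecture}

They verified (ii) for $n=2$ when $h^0(E)\leq 6$, or when $E$ has a line subbundle with exactly two sections \cite[Section 4]{BO}. Both parts were left open for $n\geq3$. Our first result applies in every rank.

\begin{theorem}\label{thmA} (Theorem \ref{criterion}, Corollary \ref{cormain})
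Let $n\geq 2$, and assume that $\Cliff_n(C)\leq\Cliff_r(C)$ for all $r<n$. If $E$ computes $\Cliff_n(C)$, then $E$ is globally generated, $M_E$ is semistable, and so $E$ is linearly semistable. Moreover,
$$E\text{ is stable}\iff E\text{ is linearly stable}\iff M_E\text{ is stable}.$$
\end{theorem}

The assumption is automatic for $n=2$, so Conjecture \ref{conj} holds in rank two on every curve. It is also satisfied for $n=3$ on a general curve, and for all $n$ on a smooth plane curve (Section \ref{examples}). Assumptions of this kind were used by Lange and Newstead to prove global generation \cite{LN2} and $\alpha$-semistability of $(E,H^0(E))$ \cite{LN4}.

The proof in \cite{BO} bounds the Clifford index of unstable generated bundles of rank two. We bound linear slopes instead, for all bundles of degree less than $\deg E$ whose Harder--Narasimhan slopes lie between $0$ and $\mu(E)$. This class is large enough to allow an induction (Proposition \ref{key}).

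Our second result shows that the assumption cannot be removed in any rank $n\geq 3$.

\begin{theorem}\label{thmB} (Theorem \ref{counter})
For every $n\geq3$ there are curves $C$ of arbitrarily large genus on which every bundle computing $\Cliff_n(C)$ is globally generated, at least one is stable, and none is linearly semistable. On these curves $\Cliff_n(C)<\Cliff_r(C)$ for all $r\leq n-2$.
\end{theorem}

Thus Conjecture \ref{conj} holds in rank $n$ if and only if $n=2$. The curves lie on K3 surfaces of Picard rank two, like the counterexamples of Farkas and Ortega \cite{FO} to Mercat's conjecture. Curves with $\Cliff_3(C)>\Cliff_2(C)$ were first found in \cite{LN4}. Here we need more, namely the exact value of $\Cliff_n(C)$ and the structure of the bundles computing it.

Although part (i) of the conjecture fails in rank three, part (ii) survives.

\begin{theorem}\label{thmC} (Theorem \ref{rank3})
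Conjecture \ref{conj}(ii) holds for $n=3$ on every curve.
\end{theorem}

We do not know whether part (ii), taken alone, holds on every curve for $n\geq4$.

\medskip
\noindent\textit{Notations:} All curves $C$ are smooth, projective and complex, of genus $g\geq4$. For a bundle $G$ and a subspace $W\subseteq H^0(G)$ we put
$$s(G,W):=\dim W-\rk G,\qquad s(G):=h^0(G)-\rk G.$$
We write $\lambda(G):=\deg G/s(G)$ whenever $s(G)>0$. The subsheaf of $G$ generated by $H^0(G)$ is $G^{\gen}$. The \emph{slopes} of $G$ are the slopes of its Harder--Narasimhan factors.

\section{Preliminaries}

\subsection{Clifford Indices and the Gonality Sequence}
For a bundle $G$ of rank $r$, set $\Cliff(G):=(\deg G-2s(G))/r$. This number is unchanged when $G$ is replaced by $K_C\otimes G^*$. If $s(G)>0$ and $\deg G>0$, then
\begin{equation}\label{cliffformula}
\Cliff(G)=\mu(G)\left(1-\frac{2}{\lambda(G)}\right).
\end{equation}

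\begin{definition}
A bundle $G$ of rank $r$ \emph{contributes} to $\Cliff_r(C)$ if it is semistable, $h^0(G)\geq 2r$ and $\mu(G)\leq g-1$. The minimum of $\Cliff(G)$ over these bundles is $\Cliff_r(C)$, and those attaining it \emph{compute} $\Cliff_r(C)$.
\end{definition}

One has $0\leq\Cliff_r(C)\leq\Cliff_1(C)=\Cliff(C)\leq (g-1)/2$. By \cite[Proposition 2]{Re}, $\Cliff_r(C)=0$ only if $C$ is hyperelliptic, and the bundles computing it are then the direct sums of $r$ copies of a power of the $g^1_2$. If $\delta_p$ is the least degree of a line bundle with at least $p+1$ sections, then \cite[Lemma 4.6]{LN1}
\begin{equation}\label{gon}
\delta_p\geq\min\{\Cliff(C)+2p,\ g-1+p\}\qquad(p\geq1).
\end{equation}

\subsection{Sections and Determinants}
Let $0\to A\to G\to B\to0$ be an exact sequence of bundles and $W\subseteq H^0(G)$. We write $W_A:=W\cap H^0(A)$, and $W_B$ for the image of $W$ in $H^0(B)$. Then
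$$s(G,W)=s(A,W_A)+s(B,W_B),\qquad s(G)\leq s(A)+s(B),\qquad s(G)\leq s(G^{\gen}).$$
The following standard facts are used throughout. A generically generated bundle has non-negative slopes, and a generated bundle $G$ with $H^0(G^*)=0$ has positive slopes. If $G$ has non-negative (respectively, positive) slopes, every proper subsheaf has degree at most (respectively, less than) $\deg G$. If $W$ generates $G$ and $U\subset W$ is general with $\dim U<\rk G$, then $U\otimes\cO_C$ is a subbundle of $G$. Taking $\dim U=\rk G-1$ gives
\begin{equation}\label{det}
h^0(\det G)\geq s(G,W)+1.
\end{equation}

\begin{definition}
A coherent system $(G,W)$ \emph{satisfies} (PR) if $s(A,W_A)\leq0$ for every proper subbundle $A\subset G$.
\end{definition}

\begin{lemma}[{Paranjape--Ramanan \cite[Lemma 3.9]{PR}}]\label{PRlem}
If $(G,W)$ satisfies {\rm(PR)}, with $r=\rk G$ and $s=s(G,W)>0$, then the image of $\bigwedge^rW\to H^0(\det G)$ has dimension at least $rs+1$.
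\end{lemma}
\begin{proof}
The cone of decomposable tensors has dimension $rs+1$, and by (PR) it meets the kernel only in $0$.
\end{proof}

\subsection{Butler Diagram}
Let $G$ be generated and let $S\subseteq M_G$ be a non-zero subbundle. Define $W\subseteq H^0(G)$ by letting $W^*$ be the image of $H^0(G)^*\to H^0(S^*)$. As in \cite{Bu}, there is a diagram with exact rows
$$\begin{CD}
0@>>>S@>>>W\otimes\cO_C@>>>F_S@>>>0\\
@. @VVV @VVV @VV{\alpha_S}V\\
0@>>>M_G@>>>H^0(G)\otimes\cO_C@>>>G@>>>0.
\end{CD}$$
Here $H^0(F_S^*)=0$, $\deg F_S=\deg S^*$, $s(F_S,W)=\rk S$ and $s(S^*)\geq\rk F_S$. If $N\subseteq\ker\alpha_S$ is a subbundle, then $W$ injects into $H^0(F_S/N)$, and so
\begin{equation}\label{butler}
s(F_S/N)\geq\rk S+\rk N.
\end{equation}

\section{Linear Stability of Bundles computing Clifford Indices}

In this section $E$ is a semistable bundle of rank $n$ and degree $d$ with $h^0(E)\geq2n$. Put $\mu:=\mu(E)$ and $\lambda:=\lambda(E)$, so that $0<\lambda\leq\mu$. For any bundle $G$ set
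$$\varepsilon(G):=\deg G-\lambda\, s(G).$$
Then $\varepsilon(E)=0$, and $\varepsilon(G)\geq\varepsilon(A)+\varepsilon(G/A)$ for every subbundle $A\subset G$.

\begin{definition}
A stable bundle $G$ with $\rk G\leq n$ and $h^0(G)\geq2\rk G$ \emph{dominates} $E$ if $\mu(G)\leq\mu$ and $\lambda(G)\leq\lambda$, and at least one of these two inequalities is strict.
\end{definition}

\begin{proposition}\label{key}
Assume that no bundle dominates $E$. Let $G$ be a bundle of any rank, with $\deg G<d$ and with all slopes in $[0,\mu]$. Then $\varepsilon(G)\geq0$. The inequality is strict if some slope of $G$ lies in $(0,\mu)$.
\end{proposition}
\begin{proof}
Take a counterexample $G$ with $\rk G+\deg G$ minimal. It is stable, for otherwise we could apply the statement to its stable factors. Write $r=\rk G$, $e=\deg G$ and $s=s(G)$. A stable bundle of degree zero has $s\leq0$, so $e>0$. Thus $\varepsilon(G)\leq0$, with strict inequality if $\mu(G)=\mu$. In particular $s>0$ and $\lambda(G)\leq\lambda$. Also $G$ is generated, since otherwise $\varepsilon(G^{\gen})<\varepsilon(G)\leq 0$ and $G^{\gen}$ would be a smaller counterexample.

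\smallskip
\textsf{Case (i): $r\leq n$ and $s\geq r$.} Then $G$ dominates $E$, which is excluded.

\smallskip
\textsf{Case (ii): $r\leq n$ and $s<r$.} Here $\mu(G)<\lambda(G)\leq\mu$. Let $S\subseteq M_G$ be a stable subbundle of maximal slope. Then $\mu(S^*)\leq e/s\leq\lambda$ and $\deg S^*\leq e$. If $\rk F_S>\rk S$, then $h^0(S^*)>2\rk S$, so
$$\lambda(S^*)<\mu(S^*)\leq\lambda\leq\mu$$
and $S^*$ dominates $E$. Therefore $\rk F_S\leq\rk S<r$.

Let $N\subset F_S$ be the part of the Harder--Narasimhan filtration with slopes greater than $\mu(G)$. It lies in $\ker\alpha_S$. Hence $F_S/N$ is non-zero, has slopes in $(0,\mu)$, rank less than $r$ and degree at most $e$. By \eqref{butler},
$$\varepsilon(F_S/N)\leq\deg S^*-\lambda\rk S\leq0,$$
which contradicts minimality.

\smallskip
\textsf{Case (iii): $r>n$.} A general section defines a quotient bundle $G/\cO_C$ with positive slopes. Its rank is at least $n$ and its degree is less than $d$. So its last Harder--Narasimhan quotient $B$ satisfies $0<\mu(B)<\mu$. The kernel $A$ of $G\to B$ contains $\cO_C$, and $A/\cO_C$ is zero or has positive slopes. Since also $A\subset G$, the slopes of $A$ lie in $[0,\mu]$. Minimality gives $\varepsilon(A)\geq0$ and $\varepsilon(B)>0$. Hence $\varepsilon(G)>0$, a contradiction.
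\end{proof}

\begin{theorem}\label{criterion}
Assume that no bundle dominates $E$. Then $E$ is generated and $M_E$ is semistable. The subbundles of $M_E$ of slope $\mu(M_E)$ are exactly the bundles $M_F$, where $F\subseteq E$ is a subbundle of slope $\mu(E)$. In particular, stability of $E$, linear stability of $E$ and stability of $M_E$ are equivalent.
\end{theorem}
\begin{proof}
Let $F\subseteq E$ be a subbundle of slope $\mu$. Then $\varepsilon(F)=0$. This is clear if $F=E$. Otherwise $0\geq\varepsilon(F)+\varepsilon(E/F)$, and both terms are non-negative by Proposition \ref{key}. If $F$ were not generated we would have $\varepsilon(F^{\gen})<0$, against the same proposition. So $F$ is generated and $\lambda(F)=\lambda$. In particular $E$ is generated, and $M_F\subseteq M_E$ has slope $-\lambda=\mu(M_E)$.

Conversely, let $0\neq S\subsetneq M_E$ be a subbundle with $\mu(S)\geq-\lambda$. Then $\deg F_S\leq\lambda\rk S<d$. Let $N\subseteq\ker\alpha_S$ be the part of the Harder--Narasimhan filtration of $F_S$ with slopes greater than $\mu$. Proposition \ref{key} and \eqref{butler} give
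\begin{equation}\label{chain}
0\leq\varepsilon(F_S/N)\leq(\deg F_S-\lambda\rk S)-\deg N-\lambda\rk N\leq 0.
\end{equation}
Hence $N=0$, $\mu(S)=-\lambda$, $\varepsilon(F_S)=0$ and $W=H^0(F_S)$. This proves that $M_E$ is semistable.

The slopes of $F_S$ are positive, so the second assertion of Proposition \ref{key} shows that $F_S$ is semistable of slope $\mu$. The kernel and the image of $\alpha_S$ are then zero or semistable of slope $\mu$. Thus \eqref{chain} also holds for $N=\ker\alpha_S$, and $\alpha_S$ is injective. So $F_S$ is a proper subbundle of $E$ of slope $\mu$, and $S=M_{F_S}$.

It follows that $M_E$ is stable if $E$ is. Stability of $M_E$ implies linear stability of $E$, which implies stability of $E$ by the first paragraph.
\end{proof}

\begin{corollary}\label{cormain}
Let $n\geq2$ and let $E$ compute $\Cliff_n(C)$. If $\Cliff_n(C)\leq\Cliff_r(C)$ for all $r<n$, then the conclusions of Theorem \ref{thmA} hold.
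\end{corollary}
\begin{proof}
Suppose $\Cliff(E)>0$. A bundle $G$ of rank $r$ dominating $E$ contributes to $\Cliff_r(C)$, and $\Cliff(G)<\Cliff(E)$ by \eqref{cliffformula}. So there is no such bundle, and Theorem \ref{criterion} applies.

If $\Cliff(E)=0$, then $E=(L^j)^{\oplus n}$, where $L$ is the hyperelliptic pencil and $1\leq j\leq(g-1)/2$. Then $M_E=(L^{-1})^{\oplus nj}$ is semistable, and all three stability conditions fail.
\end{proof}

\begin{remark}
For $n=2$, linear stability therefore fails exactly when $E$ has a line subbundle $L$ of degree $\mu(E)$. Such an $L$ is generated and has $h^0(L)=h^0(E)/2$. This is the first of the two alternatives in \cite[Theorem 1.1]{BO}; the second plays no role.
\end{remark}

\section{Counterexamples in every Rank $n\geq3$}

\subsection{The Surface}
Fix $n\geq3$. Every even lattice of signature $(1,1)$ is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{Mo}. Choose a K3 surface $X$ with
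$$\Pic X=\mathbb{Z}H\oplus\mathbb{Z}\Gamma,\qquad H^2=2n^2-2,\quad H\cdot\Gamma=2n-1,\quad\Gamma^2=0,$$
and with $H$ in the positive cone. For $D=xH-y\Gamma$ we have
$$D^2=2x\big((n^2-1)x-(2n-1)y\big).$$
Since $2n-1$ does not divide $n^2$, there are no classes of square $-2$. Hence $D$ is effective if and only if $x\geq0$ and $(2n-1)y\leq(n^2-1)x$, and it is ample if both inequalities are strict. By \cite{SD}, effective classes are base point free, and $|\Gamma|$ is an elliptic pencil. Put $p(D):=h^0(X,D)-1$. For $D\neq0$ effective, $p(D)=D^2/2+1$, unless $D$ is $j$ times a primitive isotropic class, in which case $p(D)=j$.

The class $2(2n-1)H-(4n-5)\Gamma$ is ample. Its intersection numbers with $H$ and $\Gamma$ are $(2n-1)^3$ and $2(2n-1)^2$. Fix a very ample multiple $N$ of this class, and set
$$w(D):=\frac{n\,(N\cdot D)}{N\cdot H}=nx-y-\frac{y}{2n-1}.$$

\begin{lemma}\label{classes}
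A non-zero effective class $D$ with $w(D)\leq n$ is one of the following:
\begin{itemize}
\item $D=j\Gamma$, with $w(D)>j$ and $p(D)=j$;
\item $D=H-y\Gamma$, $0\leq y\leq n/2$, with $\lceil w(D)\rceil=n-y$ and $p(D)=(n-y)^2-y(y-1)$;
\item $D=2H-n\Gamma$, with $\lceil w(D)\rceil=n$ and $p(D)=2n-3$.
\end{itemize}
\end{lemma}
\begin{proof}
If $x=1$, effectivity gives $y<(n+1)/2$, and $w(D)\leq n$ gives $y\geq0$. If $x=2$, these conditions give $y\leq n$ and $y\geq n$. If $x\geq3$, effectivity gives
$$w(D)\geq 3n\,\frac{2n^2-4n+3}{(2n-1)^2}=n\left(1+\frac{2(n-2)^2}{(2n-1)^2}\right)>n.$$
The values of $w$ and $p$ follow from the formulas above.
\end{proof}

\subsection{Two Estimates on Curves of large Degree}
Let $C\in|kN|$ be smooth, with $k\gg0$. Then $2g-2=k^2N^2$. For the rest of this section put
$$\mu:=\frac{C\cdot H}{n},\qquad\text{so that}\qquad C\cdot D=\mu\,w(D).$$
Note that $\mu$ is a fixed positive multiple of $k$. The constants in $O(\cdot)$ below do not depend on $k$ or $C$. For fixed $D$ and $k\gg0$ the class $C-D$ is ample, so restriction gives an isomorphism $H^0(X,D)\cong H^0(\cO_C(D))$.

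The first estimate is the standard application of Bogomolov's inequality to pencils; compare \cite{La}.

\begin{lemma}\label{lift}
Fix $b>0$. There is a finite set of non-zero effective classes on $X$ with the following property. For $k\gg0$, every non-trivial generated line bundle $L$ on $C$ of degree at most $bk$ is a subsheaf of $\cO_C(D)$ for some $D$ in this set, with $\deg L\geq C\cdot D-D^2$. Moreover $h^0(L)-1\leq p(D)$, with equality only if $L=\cO_C(D)$.
\end{lemma}
\begin{proof}
Let $V\subseteq H^0(L)$ be a generating pencil. The kernel $\mathcal K$ of $V\otimes\cO_X\to L$ is a rank two bundle with $c_1=-C$ and $c_2=\deg L$. For $k\gg0$ we have $c_1^2>4c_2$. By Bogomolov's inequality, $\mathcal K$ has a saturated subsheaf $\cO_X(-D)$ with
$$2\,C\cdot D<C^2,\qquad \deg L\geq D\cdot(C-D).$$
The map $\cO_X(-D)\to V\otimes\cO_X$ shows that $D$ is effective, and $D\neq0$ because $H^0(\mathcal K)=0$. As $(D-C)\cdot C<0$, this map does not vanish identically on $C$. It therefore induces a non-zero map $\cO_C(-D)\to M_{L,V}=L^{-1}$, so $L\subseteq\cO_C(D)$.

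The Hodge index theorem gives $D^2\leq(C\cdot D)^2/C^2<C\cdot D/2$. Hence $C\cdot D<2\deg L$ and $N\cdot D<2b$, which leaves finitely many classes. The last assertion holds because $\cO_C(D)$ is generated and has $p(D)+1$ sections.
\end{proof}

We also have to exclude bundles of large slope with many sections. For Picard rank one, Feyzbakhsh and Li \cite{FL} obtain such bounds by wall-crossing. Here an elementary argument of Castelnuovo type is enough.

\begin{lemma}\label{convex}
If $F$ is a semistable bundle on $C$ with $h^0(F)>0$ and $h^1(F)>0$, then
$$h^0(F(N))+h^0(F(-N))>2h^0(F).$$
\end{lemma}
\begin{proof}
By Riemann--Roch and Serre duality we may assume $\mu(F)\leq g-1$. Let $F_0\neq 0$ be the saturation of $F^{\gen}$ in $F$. Choose a reduced divisor $Z\in|\cO_C(N)|$ disjoint from the support of $F_0/F^{\gen}$. Trivialize $\cO_Z(N)$ by a section $\tau$ of $\cO_C(N)$ with no zero on $Z$. Let $U_j\subseteq H^0(F|_Z)$ be the image of $H^0(F(jN))$. Then $U_0\subseteq U_1$, and we must show $U_0\neq U_1$.

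Suppose $U_0=U_1$. Then $U_0$ is preserved by the functions $\sigma/\tau$ with $\sigma\in H^0(\cO_C(N))$. These separate the points of $Z$, so $U_0$ is an $H^0(\cO_Z)$-module. Thus $U_0=H^0(F_0|_Z)$. Multiplying by powers of $\tau$, we see that $H^0(F_0(jN))\to H^0(F_0|_Z)$ is onto for all $j\geq0$. So $H^1(F_0((j-1)N))\to H^1(F_0(jN))$ is injective for all $j\geq0$, which forces $H^1(F_0(-N))=0$. This is impossible because $\mu(F_0(-N))<g-1$.
\end{proof}

\begin{corollary}\label{apriori}
If $F$ is a semistable bundle of rank $r$ on $C$ with $0\leq\mu(F)\leq g-1$, then
$$r\Cliff(F)\geq\frac{\mu(F)}{4N^2}-rkN^2.$$
\end{corollary}
\begin{proof}
Put $\ell:=C\cdot N=kN^2$, so that $(2g-2)/\ell^2=1/N^2$. Set $x_j:=\mu(F)+j\ell$ and
$$\psi(j):=r\Cliff(F(jN))-\frac{x_j(2g-2-x_j)}{2\ell^2}.$$
Choose $j$ minimizing $\psi$ among the integers with $-\ell\leq x_j\leq2g-2+\ell$. If both cohomology groups of $F(jN)$ were non-zero, then $j\pm1$ would lie in this range. Lemma \ref{convex} would give $\psi(j+1)+\psi(j-1)-2\psi(j)\leq-2+1<0$, which is impossible at a minimum.

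By Serre duality we may therefore assume $h^0(F(jN))=0$. Then $\Cliff(F(jN))=x_j+2$. This gives $\psi(j)\geq0$ if $x_j\geq0$, and $\psi(j)\geq-r\ell$ if $x_j<0$. Hence $\psi(0)\geq-r\ell$, and the claim follows from $2g-2-x_0\geq g-1$.
\end{proof}

\subsection{The Bundles computing $\Cliff_n(C)$}

\begin{proposition}\label{classification}
Let $k\gg0$ and $r\leq n$. Suppose that $F$ contributes to $\Cliff_r(C)$ and $\Cliff(F)\leq\mu-2$. Then $r\geq n-1$. If $r=n$, then $F$ is generated, $\deg F=n\mu$, $h^0(F)=2n$, and there is an exact sequence
\begin{equation}\label{extension}
0\to F_1\to F\to\cO_C(\Gamma)\to0
\end{equation}
in which $F_1$ is generated and $h^0(F_1)=2n-2$.
\end{proposition}
\begin{proof}
\textsf{Step 1: reduction to $\Pic X$.} By Corollary \ref{apriori}, $\deg F=O(k)$. Applying \eqref{det} and Lemma \ref{lift} to $\det F^{\gen}$ gives $s(F)=O(1)$. Hence $\mu(F)\leq\mu+O(1)$.

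Let $F_1\subseteq F$ be a subbundle of minimal rank $r_1$ with $s_1:=s(F_1)>0$, and put $F_2:=F/F_1$, which may be zero. By minimality, $F_1^{\gen}$ has rank $r_1$ and its complete system satisfies (PR). Let $L_i:=\det F_i^{\gen}$. Both $F_i$ have non-negative slopes, so $\deg L_i\leq\deg F_i$. Let $D_i$ be the class given by Lemma \ref{lift}, with $D_2:=0$ if $L_2$ is trivial. Lemma \ref{PRlem} and \eqref{det} give
\begin{equation}\label{num1}
\begin{gathered}
r_1s_1\leq h^0(L_1)-1\leq p(D_1),\qquad s(F_2)\leq h^0(L_2)-1\leq p(D_2),\\
r\leq s(F)\leq s_1+s(F_2).
\end{gathered}
\end{equation}
By semistability, $\mu\,w(D_1)\leq r_1\mu+O(1)$ and $\mu\,w(D_1+D_2)\leq r\mu+O(1)$. The values of $w$ lie in $\frac1{2n-1}\mathbb Z$, so for $k\gg0$
\begin{equation}\label{num2}
w(D_1)\leq r_1,\qquad w(D_1+D_2)\leq r\leq n.
\end{equation}

\textsf{Step 2: solving the inequalities.} We use Lemma \ref{classes}. If $D_1=j\Gamma$, then $r_1>j=p(D_1)$, against \eqref{num1}. If $D_1=2H-n\Gamma$, then $r_1=r=n$ and $n^2\leq2n-3$, which is false. So $D_1=H-y\Gamma$ with $0\leq y\leq n/2$, and
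$$r_1\geq n-y,\qquad s_1\leq n-y-\frac{y(y-1)}{n-y}.$$
If $D_2$ is not a multiple of $\Gamma$, then $D_1+D_2=2H-n\Gamma$. This forces $r=n$ and $D_1=D_2=H-\frac n2\Gamma$. Then $p(D_i)=n/2$ and $s(F)\leq1+n/2<n$, a contradiction.

Hence $D_2=j\Gamma$ with $j\geq0$. By \eqref{num2} and Lemma \ref{classes}, $j\leq y$ and
$$n-y+j\leq r\leq s(F)\leq s_1+j\leq n-y+j-\frac{y(y-1)}{n-y}.$$
It follows that $y\in\{0,1\}$, $r_1=s_1=n-y$ and $r=n-y+j\geq n-1$. All inequalities in \eqref{num1} are equalities, so $L_i=\cO_C(D_i)$ by Lemma \ref{lift}.

Now let $r=n$, that is, $j=y$. Then $s(F)=n$ and
$$\deg F\geq\deg L_1+\deg L_2=C\cdot H=n\mu.$$
Since $\Cliff(F)\leq\mu-2$, equality holds. So $F_1$ and $F_2$ are generated. As $s(F)=s(F_1)+s(F_2)$, all sections of $F_2$ lift to $F$, and $F$ is generated. If $y=1$ we obtain \eqref{extension}.

\smallskip
\textsf{Step 3: $y=0$ does not occur.} If $y=0$, then $\det F=\cO_C(H)$ and $(F,V)$ satisfies (PR), where $V:=H^0(F)$. Since $h^0(X,H)=n^2+1$, Lemma \ref{PRlem} shows that
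$$\pi:\textstyle\bigwedge^nV\to H^0(\cO_C(H))=H^0(X,H)$$
is surjective. So $\pi$ defines a morphism from $X$ to the Pl\"ucker space of the Grassmannian of $n$-dimensional quotients of $V$. The Pl\"ucker quadrics vanish on $C$, hence on $X$, because $H^0(X,2H-C)=0$. Thus $F=\mathcal F|_C$ for a quotient bundle $\mathcal F$ of $V\otimes\cO_X$ whose determinant map is $\pi$.

Take a smooth member $\Gamma$ of the elliptic pencil. No non-zero element of $V$ vanishes on $\Gamma$, since it would give a non-zero map $\cO_C(\Gamma)\to F$, whereas $C\cdot\Gamma>\mu$. Hence $h^0(\mathcal F|_\Gamma)\geq2n>\deg\mathcal F|_\Gamma$. By Riemann--Roch and Serre duality there is a non-zero map $\mathcal F|_\Gamma\to\cO_\Gamma$. It kills a subspace $V'\subset V$ of dimension $2n-1$, and so
$$\pi\big(\textstyle\bigwedge^nV'\big)\subseteq H^0(X,H-\Gamma).$$
By Lemma \ref{PRlem} the left side has dimension at least $n(n-1)+1$. The right side has dimension $(n-1)^2+1$, a contradiction.
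\end{proof}

\begin{theorem}\label{counter}
Let $n\geq3$, and let $C\in|kN|$ be smooth with $k\gg0$. Then
$$\Cliff_{n-1}(C)<\Cliff_n(C)=\frac{C\cdot H}{n}-2<\Cliff_r(C)\qquad(r\leq n-2).$$
Every bundle computing $\Cliff_n(C)$ is generated and is not linearly semistable. At least one such bundle is stable.
\end{theorem}
\begin{proof}
On a polarized K3 surface, every Mukai vector of positive rank and square $-2$ is realized by a slope semistable torsion-free sheaf; see \cite{Ku} and \cite[Chapter 10]{Hu}. Let $\mathcal E$ be such a sheaf for the polarization $N$ and the vector $(n,H,n)$. A subsheaf of rank $\rho$ with the same slope and first Chern class $xH-y\Gamma$ satisfies $n((2n-1)x-2y)=(2n-1)\rho$, so $n$ divides $\rho$. Hence $\mathcal E$ is slope stable.

The Mukai vector of $\mathcal E^{**}$ has square $-2-2n\cdot\operatorname{length}(\mathcal E^{**}/\mathcal E)$. This is at least $-2$ by stability, so $\mathcal E$ is locally free. By Bogomolov's restriction theorem \cite[Theorem 7.3.5]{HL}, its restriction $E$ to any smooth $C\in|kN|$ is stable for $k\gg0$.

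Stability gives $H^2(\mathcal E)=H^0(\mathcal E(-C))=0$. Therefore $h^0(E)\geq h^0(\mathcal E)\geq\chi(\mathcal E)=2n$. Also $\mu(E)=\mu\leq g-1$. So $E$ contributes to $\Cliff_n(C)$ and $\Cliff(E)\leq\mu-2$. Proposition \ref{classification} now shows that $\Cliff_n(C)=\Cliff(E)=\mu-2$, and that $\Cliff_r(C)>\mu-2$ for $r\leq n-2$.

By the same proposition, every $F$ computing $\Cliff_n(C)$ is generated and fits into \eqref{extension}. The generated subbundle $F_1$ satisfies
$$\lambda(F_1)=\frac{C\cdot(H-\Gamma)}{n-1}=\mu\left(1-\frac1{(n-1)(2n-1)}\right)<\mu=\lambda(F).$$
So $F$ is not linearly semistable. Finally, Corollary \ref{cormain} forces $\Cliff_{n-1}(C)<\Cliff_n(C)$.
\end{proof}

\section{Conjecture \ref{conj}(ii) in Rank three}

Let $C$ again be arbitrary, and let $E$ be a generated bundle of degree $d$ computing $\gamma:=\Cliff_3(C)$. Put $c:=\Cliff(C)\geq\gamma$, $m:=s(E)\geq3$ and
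$$\lambda:=\lambda(E)=2+\frac{3\gamma}{m}\leq\gamma+2\leq\mu(E)\leq g-1.$$
By Theorem \ref{criterion} and Corollary \ref{cormain}, we may assume throughout this section that $\gamma>0$ and that some bundle dominates $E$. We use the additive invariant
$$\kappa(F,W):=\deg F-2s(F,W).$$
We also need \cite[Lemma 2.6]{LN3}: a semistable rank two bundle $B$ with $\mu(B)\leq g-1$ and $\Cliff(B)<c$ has no line subbundle with $h^0\geq2$.

\begin{lemma}\label{basic}
(i) $\lambda>6$.\\
(ii) If $G$ has non-negative slopes and $s(G)\geq p$ with $1\leq p\leq m$, then $\deg G\geq c+2p$.\\
(iii) If $B$ is semistable of rank two and degree $f\leq2g-2$, and $s(B)\geq p\geq3$, then $3\gamma\leq\frac32(f+1)-2p$.
\end{lemma}
\begin{proof}
(i) Let $G$ dominate $E$, and put $s=s(G)$. Then $\Cliff(G)<\gamma$, so $G$ has rank two and has no line subbundle with $h^0\geq2$. Lemma \ref{PRlem} gives $\deg G\geq\delta_{2s}$. Since $\deg G-2s<2c\leq g-1$, \eqref{gon} yields $c+4s\leq\deg G<2c+2s$. Hence $2s<c$ and $\lambda\geq\lambda(G)>6$.

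(ii) By (i), $p\leq m=3\gamma/(\lambda-2)<c\leq g-1-c$. So $\delta_p\geq c+2p$. Now apply \eqref{det} to $G^{\gen}$.

(iii) If $f$ is even put $B':=B$. If $f$ is odd, let $B'\supset B$ be a rank two bundle of degree $f+1$. In both cases $B'$ is semistable of integral slope at most $g-1$. For an effective divisor $D$ of degree $\mu(B')$, the bundle $B'\oplus\cO_C(D)$ contributes to $\Cliff_3(C)$, and the inequality follows.
\end{proof}

\begin{lemma}\label{reduction}
Let $(F,W)$ be a generated system of rank $r\geq3$ and degree $e\leq d$, with $H^0(F^*)=0$. Put $s:=s(F,W)$.\\
(i) If $s=2$ and $e\leq2\gamma+4$, then $r=3$ and $\kappa(F,W)\geq2\gamma-1$.\\
(ii) Suppose $s\geq3$ and $\kappa(F,W)\leq3\gamma-2$. Let $U\subset W$ be general of dimension $r-3$, let $B$ be the last Harder--Narasimhan quotient of $F/(U\otimes\cO_C)$, and let $A:=\ker(F\to B)$. Then $\rk B\leq2$, $\mu(B)<\mu(E)$ and $s(A,W_A)>0$. In particular $(F,W)$ does not satisfy {\rm(PR)}.
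\end{lemma}
\begin{proof}
(i) The rank two bundle $M_{F,W}^*$ is generated, has degree $e$, has no trivial quotient, and satisfies $s(M_{F,W}^*)\geq r$. Its quotient line bundles have degree at least $c+2\geq e/2$, so it is semistable. Lemma \ref{basic}(iii) gives $e\geq2\gamma+\frac43r-1$, which implies both claims.

(ii) The bundle $F/(U\otimes\cO_C)$ has rank three, slope at most $g-1$, at least six sections, and Clifford index less than $\gamma$. So it is not semistable. Thus $\rk B\leq2$ and $\mu(B)<e/3\leq\mu(E)$. Suppose $s(A,W_A)\leq0$. Then $s(B)\geq s$. If $B$ is a line bundle, then $c\leq\Cliff(B)<e/3-2s<\gamma$, which is absurd. If $\rk B=2$, Lemma \ref{basic}(iii) gives $3\gamma<\kappa(F,W)+\frac32$, contrary to the assumption.
\end{proof}

\begin{theorem}\label{rank3}
A generated bundle $E$ computing $\Cliff_3(C)$ is linearly (semi)stable if and only if $M_E$ is (semi)stable.
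\end{theorem}
\begin{proof}
Suppose that $E$ is linearly semistable and $M_E$ is not stable. Let $S\subsetneq M_E$ be a stable subbundle of maximal slope, and put $\nu:=\mu(S^*)\leq\lambda$. It suffices to prove that $\alpha_S$ is injective. For then $(F_S,W)$ is a proper generated subsystem of linear slope $\nu$. So $\nu=\lambda$, which means that $M_E$ is semistable and $E$ is not linearly stable.

Write $F=F_S$, $r=\rk F$ and $s=\rk S<m$. Assume that the image $I$ of $\alpha_S$ has rank $i<r$. Then $t:=s(I,W)\geq s+1$. Linear semistability and semistability of $E$ give $\lambda t\leq\deg I\leq id/3$, so $t\leq im/3$. By Lemma \ref{basic}(i),
\begin{equation}\label{kappa}
\kappa(F,W)\leq(\lambda-2)(t-1)<i\gamma-4.
\end{equation}
Lemma \ref{basic}(ii) gives $\kappa(F,W)\geq c$, so $i\geq2$ and $r\geq3$.

If $s=1$, then $S^*$ is a line bundle of degree at most $\gamma+2$ with $s(S^*)\geq3$, against Lemma \ref{basic}(ii). If $s=2$, Lemma \ref{reduction}(i) gives $r=3$ and $\kappa(F,W)\geq2\gamma-1$. Then $i=2$, and this contradicts \eqref{kappa}. So $s\geq3$. In particular $m\geq4$ and $\lambda<\gamma+2$.

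Take $U$, $A$, $B$ as in Lemma \ref{reduction}(ii). Put $a:=s(A,W_A)>0$ and $b:=s(B,W_B)$. Since $B$ is non-trivial and generated by $W_B$, also $b>0$. The slopes of $A$ are non-negative, so Lemma \ref{basic}(ii), applied to $A$ and $B$, gives $\kappa(F,W)\geq2c$. Hence $i=3$ and $r\geq4$.

The kernel of $W_A\otimes\cO_C\to A$ is a subsheaf of $S$ of rank at least $a$ and degree at least $-\deg A$. Stability of $S$ gives $\deg A\geq\nu a$, so $\deg B\leq\nu b\leq\lambda b$. As $\deg B\geq c+2>\lambda$, we have $b\geq2$. By \eqref{cliffformula}, $\Cliff(B)<\gamma$. Therefore $B$ has rank two and has no line subbundle with $h^0\geq2$. The quotient $A/(U\otimes\cO_C)$ is a line bundle, and $W_A/U\neq0$, so $W_A$ generates $A$ generically. We distinguish two cases.

\smallskip
\textsf{Case (i): $(A,W_A)$ does not satisfy (PR).} Choose a subbundle $A_1\subsetneq A$ of minimal rank with $s(A_1,W_{A_1})>0$. It is generically generated. The quotient $Q:=F/A_1$ has rank at least three. Since $W_A$ generates $A/A_1$ generically, $s(Q,W_Q)\geq b\geq2$. Lemma \ref{basic}(ii) for $A_1$, together with \eqref{kappa}, gives $\kappa(Q,W_Q)<2\gamma-4$.

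The system $(Q,W_Q)$ satisfies (PR). Otherwise we could apply Lemma \ref{basic}(ii) to a subbundle of minimal rank violating (PR) and to its quotient, and obtain $\kappa(Q,W_Q)\geq2c$. But now Lemma \ref{reduction}(i) excludes $s(Q,W_Q)=2$, and Lemma \ref{reduction}(ii) excludes $s(Q,W_Q)\geq3$.

\smallskip
\textsf{Case (ii): $(A,W_A)$ satisfies (PR).} We differentiate with respect to $U$, as in the proof of the Grauert--M\"ulich theorem. By the relative Harder--Narasimhan filtration and semicontinuity, $A\subset F$ and $W_A\subset W$ vary in flat families over a dense open subset of $\mathrm{Gr}(r-3,W)$. A tangent vector $u\in\Hom(U,W/U)$ therefore induces first order deformations $\varphi\in\Hom(A,B)$ of $A$ and $\varphi'\in\Hom(W_A,W_B)$ of $W_A$. The inclusions $U\subset W_A\subset H^0(A)$ hold throughout the family. So $\varphi'$ is induced by $\varphi$, and $\varphi'|_U$ equals $u$ modulo $W_A$. Hence the space
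$$\Phi:=\{\varphi\in\Hom(A,B):\varphi(W_A)\subseteq W_B\}$$
surjects onto $\Hom(U,W_B)$, and $\dim\Phi\geq(r-3)\dim W_B$.

Since $a>0$, some non-zero $\sigma\in W_A$ vanishes at a point $x\in C$. Choose $U'\subset W_A$ of dimension $r-3\geq1$ containing $\sigma$. The restriction $\Phi\to\Hom(U',W_B)$ is not surjective, because $\varphi(\sigma)$ always vanishes at $x$ while $W_B$ generates $B$. So some non-zero $\varphi\in\Phi$ kills $U'$, and hence kills the saturation $A'$ of the subsheaf generated by $U'$. By (PR), $\rk A'=r-3$ and $W_{A'}=U'$. Thus $A/A'$ is a line bundle with at least $a+1\geq2$ sections, and $\varphi$ embeds it in $B$. This is a contradiction.
\end{proof}

\section{Examples}\label{examples}

The assumption of Theorem \ref{thmA}, and with it all of Conjecture \ref{conj}, holds in the following cases.

\begin{enumerate}
\item $n=2$ and $C$ is arbitrary, because $\Cliff_2(C)\leq\Cliff(C)$.

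\item $n=3$ and $\Cliff_2(C)=\Cliff(C)$. This includes the general curve of every genus \cite{BF} and all curves with $\Cliff(C)\leq4$ \cite[Proposition 3.8]{LN1}. If in addition $\Cliff_3(C)<\Cliff(C)$, then every $E$ computing $\Cliff_3(C)$ is stable \cite{LN4}, and so $M_E$ is stable. An example is the general curve of genus $9$.

\item $n$ is arbitrary, and either $\Cliff(C)\leq2$ or $C$ is a smooth plane curve of degree at least $5$. Here $\Cliff_r(C)=\Cliff(C)$ for all $r$, by \cite[Proposition 3.5]{LN1} and \cite{FL} respectively.

\item $g\geq n^2$ and $C$ generates the Picard group of a K3 surface containing it. By \cite[Theorem 1.1]{FL},
$$\Cliff_r(C)=\frac2r\left(g-1-\left\lfloor\frac gr\right\rfloor\right)\qquad(2\leq r\leq n).$$
So we need $(r+1)\lfloor g/r\rfloor-r\lfloor g/(r+1)\rfloor\leq g-1$ for $2\leq r<n$. The left side is at most $\frac{2r+1}{r(r+1)}g+\frac{r^2}{r+1}$. As $g\geq(r+1)^2$, this suffices unless $r=2$ and $9\leq g\leq13$. In those five cases the left side equals $6,9,9,10,10$.
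\end{enumerate}

\end{document}
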